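\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\il}{\ensuremath{\mathbf{IL}}}
\newcommand{\ilmo}{\ensuremath{\mathbf{IL}\mathsf{M_0}}}
\newcommand{\ilwstar}{\ensuremath{\mathbf{IL}\mathsf{W^*}}}
\newcommand{\ax}[1]{\ensuremath{\mathsf{#1}}}
\newcommand{\fcm}{\ensuremath{(\mathrm{M}_0)}}
\newcommand{\fcw}{\ensuremath{(\mathrm{W})}}
\newcommand{\D}{\mathcal{D}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A Short Proof of the Modal Completeness of \ilmo\ and \ilwstar}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goris and Joosten proved that the interpretability logics \ilmo\ and \ilwstar\
are complete with respect to Veltman frames. We give a short, self-contained
proof that treats both logics at once. A tree is grown by three rules, and the
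relations of the countermodel are read off from the tree order. For \ilwstar\
the tree is finite, so this logic is complete for its finite Veltman frames.
An example shows that \ilmo\ is not.
\end{abstract}

\section{Introduction}

Interpretability logics extend provability logic with a binary modality $\rhd$
for relative interpretability. Among them, \ilmo\ and \ilwstar\ are of interest
because their principles hold in all reasonable arithmetical theories; \ilwstar\
was once conjectured to contain all such principles \cite{Vis91}.

The modal completeness of these two logics was established by Goris and Joosten
\cite{GJ08}, after a sketch for \ilmo\ in \cite{Joo98}. They enlarge a labeled
frame step by step, close it under the frame conditions after each step, and
maintain fifteen invariants along the way. Mikec and Vukovi\'c \cite{MV20} later
found short completeness proofs for \emph{generalized} Veltman semantics. As they
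point out, the known passage from generalized to ordinary models does not in
general preserve frame conditions, and the method of \cite{GJ08} remained the
only one for ordinary frames. We know of no later proof.

In this paper we prove the theorem of Goris and Joosten, for ordinary Veltman
frames, with two invariants and no closure procedure. The two logics differ in
a single formula in a single rule of the construction. We also settle the finite
model property for ordinary frames, which is listed as open for both logics in
\cite{MV20}: \ilwstar\ has it and \ilmo\ does not. For generalized semantics
both logics were known to have it \cite{MPV17}.

Several ingredients are borrowed. Critical successors, and their use in
tree-like models, go back to de Jongh and Veltman \cite{JV90}. From \cite{GJ08}
we take the use of full maximal consistent sets with a truth lemma for finitely
many formulas, and the insight that the worlds between two given worlds should
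be linearly ordered by their $\Box$-formulas. Section~\ref{sec:prep} is a variant
of the theory of assuring labels of B\'ilkov\'a, Goris and Joosten
\cite{BGJ04,GBJM20}, on which \cite{MV20} also rests. Trees in which some nodes
above a node are hidden from it occur, for a different logic, in recent work of
Nedeljkovic \cite{Ned26}. What is new in our proof is the tree of
Section~\ref{sec:tree}, with its definitions of $R$ and $S_w$. All the lemmas
that we need are proved below.

\section{Interpretability logics}

This section fixes notation and recalls standard facts.

\subsection{Syntax and conventions}

Formulas are built from propositional variables and $\bot$ with $\to$, $\Box$ and
$\rhd$. The other connectives and $\Diamond:=\neg\Box\neg$ are abbreviations. The
modality $\rhd$ binds more weakly than $\wedge$ and $\vee$, and more strongly
than $\to$.

\begin{definition}
The logic \il\ has the rules Modus Ponens and Necessitation. Its axioms are the
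tautologies and the instances of
\[
\begin{array}{ll@{\qquad}ll}
\ax{L1}& \Box(A\to B)\to(\Box A\to\Box B) & \ax{J2}& (A\rhd B)\wedge(B\rhd C)\to A\rhd C\\
\ax{L2}& \Box A\to\Box\Box A & \ax{J3}& (A\rhd C)\wedge(B\rhd C)\to A\vee B\rhd C\\
\ax{L3}& \Box(\Box A\to A)\to\Box A & \ax{J4}& A\rhd B\to(\Diamond A\to\Diamond B)\\
\ax{J1}& \Box(A\to B)\to A\rhd B & \ax{J5}& \Diamond A\rhd A.
\end{array}
\]
The logics \ilmo\ and \ilwstar\ extend \il\ by, respectively,
\[
\begin{array}{ll}
\ax{M_0}& A\rhd B\to\Diamond A\wedge\Box C\rhd B\wedge\Box C,\\
\ax{W^*}& A\rhd B\to B\wedge\Box C\rhd B\wedge\Box C\wedge\Box\neg A.
\end{array}
\]
\end{definition}

By \ax{J1} and \ax{J2} we may provably strengthen the left side of $\rhd$ and
weaken its right side. We do so without comment.

\begin{lemma}\label{lem:il}
\il\ proves $\Box A\leftrightarrow\neg A\rhd\bot$ and $A\rhd A\wedge\Box\neg A$.
\end{lemma}

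\begin{proof}
The first formula follows from \ax{J1} and \ax{J4}. For the second, put
$A':=A\wedge\Box\neg A$. By \ax{L3} we have $A\to A'\vee\Diamond A'$, and by
\ax{J3} and \ax{J5} we have $A'\vee\Diamond A'\rhd A'$.
\end{proof}

The letters $\Gamma,\Delta,\Theta$ range over maximal consistent sets (MCSs) of
the logic under consideration. We write $\Gamma^\Box$ for the set of formulas
$\Box A$ in $\Gamma$.

\subsection{Semantics}

\begin{definition}
A \emph{Veltman frame} consists of a countable nonempty set $W$, a transitive and
conversely well-founded relation $R$ on $W$, and for each $w\in W$ a reflexive
and transitive relation $S_w$ on $R[w]:=\{x\mid wRx\}$ such that $wRxRy$ implies
$xS_wy$. A \emph{model} adds a valuation. Forcing is defined as usual for the
connectives and $\Box$, and
\[
w\Vdash A\rhd B\iff
\forall y\,\bigl(wRy\Vdash A\Rightarrow\exists z\ yS_wz\Vdash B\bigr).
\]
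\end{definition}

An \emph{\ilmo-frame} is a Veltman frame that satisfies the first of the
following conditions. An \emph{\ilwstar-frame} satisfies both.
\begin{itemize}
\item[\fcm] If $wRxRyS_wy'$, then $R[y']\subseteq R[x]$.
\item[\fcw] For no $w$ is there an infinite sequence
$x_0Ry_0S_wx_1Ry_1S_wx_2\cdots$.
\end{itemize}
These are the frame conditions used in \cite{GJ08}. A logic is \emph{complete} if
it proves every formula that is valid on all of its frames.

\begin{lemma}[Soundness]\label{lem:sound}
Each of \ilmo\ and \ilwstar\ is valid on its frames.
\end{lemma}

\begin{proof}
The axioms and rules of \il\ are checked directly \cite{JV90}. Let
$w\Vdash A\rhd B$ and $wRx\Vdash\Diamond A\wedge\Box C$. There are $y,x'$ with
$xRyS_wx'\Vdash B$. Then $xS_wx'$, and $x'\Vdash\Box C$ by \fcm. This proves
\ax{M_0}. For \ax{W^*}, start from $wRx\Vdash B\wedge\Box C$ and repeat this step
as long as the current world forces $\Diamond A$. By \fcw\ we stop, and we do so
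at an $S_w$-successor of $x$ that forces $B\wedge\Box C\wedge\Box\neg A$.
\end{proof}

\section{General exposition of the construction}

We attach an MCS to each world and want membership to agree with forcing on a
finite set of formulas. In the terminology of \cite{GJ08} there are two tasks.
A \emph{problem} is a formula $C\rhd D\notin w$, which calls for a world
$y\ni C$ from which $S_w$ never leads to $D$. A \emph{deficiency} consists of
$C\rhd D\in w$ and $wRy\ni C$, and calls for a world $z$ with $yS_wz\ni D$.

Deficiencies are the hard part. By \fcm, the successors of $z$ must be successors
of every $x$ with $wRxRy$. So $z$ has to inherit the $\Box$-formulas of all these
$x$, although $z$ itself need not be a successor of any of them.

We therefore let the tree order record the inheritance of $\Box$-formulas, and
let $R$ be only a part of this order. The worlds $x$ with $wRxRy$ lie on the
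branch below $y$, and we put $z$ above the highest of them. We also give $z$ a
pointer back to $w$, which says that $w$ is its highest $R$-predecessor. The
worlds strictly between $w$ and $z$ do not see $z$, but they do see all its
successors, just as \fcm\ demands.

The new world $z$ may have deficiencies with respect to $w$ in its turn. For this
reason we add worlds in groups, called \emph{fans}. A fan has a world for every
relevant formula that is compatible with its label, so it resolves these
deficiencies internally.

\section{The construction}\label{sec:construction}

Throughout this section the logic is \ilmo\ or \ilwstar. For a formula $C$ we put
\[
C^\circ:=\top\quad\text{for }\ilmo,\qquad\qquad
C^\circ:=\Box\neg C\quad\text{for }\ilwstar.
\]

\subsection{Preparations}\label{sec:prep}

\begin{definition}
A \emph{label} is a set $T$ of formulas. A formula $A$ is \emph{$T$-possible at
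$\Gamma$} if $A\rhd\neg G\notin\Gamma$ for every finite conjunction $G$ of
members of $T$, the empty conjunction being $\top$. We write
$\Gamma\prec_T\Delta$ if every member of $\Delta$ is $T$-possible at $\Gamma$,
and we write $\prec$ for $\prec_\varnothing$.
\end{definition}

Thus $A$ is $\{\neg B\}$-possible at $\Gamma$ iff $A\rhd B\notin\Gamma$. It is
$\varnothing$-possible iff $A\rhd\bot\notin\Gamma$, that is, iff
$\Diamond A\in\Gamma$. In particular, $\Gamma^\Box\subseteq\Delta\prec\Theta$
implies $\Gamma\prec\Theta$. Both possibility and $\prec_T$ are preserved when
the label is made smaller.

\begin{lemma}\label{lem:labels}
\begin{enumerate}
\item If $A$ is $T$-possible at $\Gamma$ and $A\rhd A'\in\Gamma$, then $A'$ is
$T$-possible at $\Gamma$.
\item If $\Gamma\prec_T\Delta$, then $T\cup\Gamma^\Box\subseteq\Delta$.
\item If $\Gamma\prec_T\Delta\prec\Theta$, then $\Gamma\prec_T\Theta$.
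\item If $D$ is $T$-possible at $\Gamma$, then there is $\Delta$ with
$\Gamma\prec_T\Delta\ni D,\Box\neg D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) is \ax{J2}.

(2) If $G\in T$, then $\neg G\notin\Delta$, because $\neg G\rhd\neg G\in\Gamma$.
If $\Box A\in\Gamma$, then $\Diamond\neg\Box A\notin\Gamma$ by \ax{L2}, so
$\neg\Box A\notin\Delta$.

(3) If $A\in\Theta$, then $\Diamond A\in\Delta$. So $\Diamond A$ is $T$-possible
at $\Gamma$, and by \ax{J5} and (1) so is $A$.

(4) Let $I$ be the set of formulas that are not $T$-possible at $\Gamma$. It
contains $\bot$. It is closed under disjunction, since $A\rhd\neg G$ and
$A'\rhd\neg G'$ yield $A\vee A'\rhd\neg(G\wedge G')$ by \ax{J3}. By
Lemma~\ref{lem:il} and (1), the formula $D\wedge\Box\neg D$ does not provably
imply any member of $I$. Hence $\{D,\Box\neg D\}\cup\{\neg A\mid A\in I\}$ is
consistent. Let $\Delta$ be an MCS that extends it.
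\end{proof}

The next lemma merges the labeling lemmas for \ax{M_0} and \ax{W} from
\cite{BGJ04}. It is the only step of the construction that uses an axiom beyond
\il.

\begin{lemma}\label{lem:key}
If $\Gamma\prec_T\Delta\ni\Diamond C$, then $C$ is
$(T\cup\Delta^\Box\cup\{C^\circ\})$-possible at $\Gamma$.
\end{lemma}

\begin{proof}
Suppose not. A finite conjunction of members of $\Delta^\Box$ is equivalent to a
single one. So $C\rhd H\in\Gamma$ for some
$H=\neg(G\wedge\Box E\wedge C^\circ)$, where $G$ is a conjunction of members of
$T$ and $\Box E\in\Delta$. We claim that $\Gamma$ contains
\[
\Diamond C\wedge\Box E\ \rhd\ H\wedge\Box E\wedge C^\circ .
\]
For \ilmo\ this follows from \ax{M_0}. For \ilwstar, the axiom \ax{W^*} gives
$H\wedge\Box E\rhd H\wedge\Box E\wedge C^\circ$, and $\Diamond C$, which is
$\neg C^\circ$, implies $H$.

The right side of the displayed formula implies $\neg G$. So its left side is not
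$T$-possible at $\Gamma$. But the left side belongs to $\Delta$, a contradiction.
\end{proof}

\subsection{The tree}\label{sec:tree}

Fix an unprovable formula $\varphi$. Since $\Box A$ and $\neg A\rhd\bot$ are
equivalent both provably and in all models, we may assume that $\Box$ does not
occur in $\varphi$. Let $\D$ consist of $\bot$ and the subformulas of $\varphi$.

We grow a tree upwards and write $<$ for its order. Along each branch, two kinds
of nodes alternate: \emph{worlds} $u,w,x,y,z$ and \emph{fans} $f,g$.
\begin{itemize}
\item A world carries an MCS. In expressions such as $A\in x$, $x^\Box$ and
$x\prec_Ty$, a world stands for its MCS. Different worlds may carry the same MCS.
\item A fan $f$ carries a label $T_f$ and a \emph{base} $b_f$, which is a world
below $f$.
\end{itemize}
The following two notions depend only on the branch that leads to $y$, so they
can be used while the tree is growing.

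\begin{definition}
Let $w<y$ be worlds. Let $f$ be the child of $w$ that lies below $y$, and let $g$
be the parent of $y$. We put
\[
wRy\ :\Longleftrightarrow\ w\le b_g,
\qquad\qquad
T(w,y):=\begin{cases}T_f&\text{if }b_f=w,\\ \varnothing&\text{otherwise.}\end{cases}
\]
No other pairs are in $R$.
\end{definition}

\begin{definition}[The tree]
The root is a world whose MCS contains $\neg\varphi$. The children of the nodes
are given by three rules.
\begin{itemize}
\item[(a)] A world $x$ has, for each $B\in\D$, a fan with base $x$ and label
$\{\neg B\}$.
\item[(b)] A world $x$ also has, for each $w$ with $wRx$ and each $C\in\D$ with
$\Diamond C\in x$, a fan with base $w$ and label
$T(w,x)\cup x^\Box\cup\{C^\circ\}$.
\item[(c)] A fan $f$ has, for each $D\in\D$ that is $T_f$-possible at $b_f$, one
world $z$ with $b_f\prec_{T_f}z\ni D,\Box\neg D$. Its MCS is supplied by
Lemma~\ref{lem:labels}(4).
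\end{itemize}
\end{definition}

Every node has finitely many children, so the set $W$ of worlds is countable.

\begin{definition}[The model]
Let $wRy$. The \emph{anchor} $a_w(y)$ is the highest of the following nodes, all
of which lie below $y$:
\begin{itemize}
\item the world $w$;
\item the worlds $x$ with $wRxRy$;
\item the parent of $y$, if its base is $w$.
\end{itemize}
For $y,z\in R[w]$ we put
\[
yS_wz\ :\Longleftrightarrow\ a_w(y)\le a_w(z).
\]
A variable $p$ is forced at $x$ iff $p\in x$.
\end{definition}

\subsection{Invariants}

\begin{lemma}\label{lem:inv}
\begin{enumerate}
\item If $x\le y$, then $x^\Box\subseteq y$.
\item If $wRy$, then $w\prec_{T(w,y)}y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) It suffices to consider a child $y$ of a child $f$ of $x$. If $f$ comes from
rule (a), then $x\prec_{T_f}y$. If it comes from rule (b), then
$x^\Box\subseteq T_f$. In both cases Lemma~\ref{lem:labels}(2) applies.

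(2) Let $f$ be the child of $w$ below $y$ and let $g$ be the parent of $y$. We
have $w\le b_g\prec_{T_g}y$.

Suppose that $w=b_g$. If $g$ comes from rule (a), then $g=f$ and $T_g=T(w,y)$. If
$g$ comes from rule (b) at a world $x$, then $w<x<y$ and
$T_g\supseteq T(w,x)=T(w,y)$. In both cases we are done.

Suppose that $w<b_g$. By (1), every world $u\le b_g$ satisfies
$u^\Box\subseteq b_g\prec y$, and hence $u\prec y$. Taking $u=w$ settles the case
$T(w,y)=\varnothing$. Otherwise $b_f=w$ and $T(w,y)=T_f$, and we take for $u$ the
child of $f$ below $y$. Then $w\prec_{T_f}u\prec y$, and
Lemma~\ref{lem:labels}(3) applies.
\end{proof}

\subsection{Frame condition}

For a world $x$, put $\delta(x):=\{D\in\D\mid\Diamond D\in x\}$. By
Lemma~\ref{lem:inv}(1), $x\le y$ implies $\delta(y)\subseteq\delta(x)$.

\begin{lemma}\label{lem:frame}
The structure $\langle W,R,S\rangle$ is an \ilmo-frame. Moreover:
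\begin{enumerate}
\item if $wRy$, then $\delta(y)\subsetneq\delta(w)$;
\item if $wRxRyS_wy'$, then $x<y'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $wRy$. By rule (c) there is $D\in\D$ with $D,\Box\neg D\in y$. Since
$w\prec y$ by Lemma~\ref{lem:inv}(2), we have $D\in\delta(w)\setminus\delta(y)$.
This proves (1), so $R$ is conversely well-founded.

By the definition of $R$,
\[
x\le yRz\ \Longrightarrow\ xRz. \tag{$*$}
\]
In particular $R$ is transitive. Each $S_w$ is reflexive and transitive because
$\le$ is. If $wRxRy$, then $a_w(x)<x\le a_w(y)$, so $xS_wy$. If in addition
$yS_wy'$, then
\[
x\le a_w(y)\le a_w(y')<y'.
\]
This proves (2), and by $(*)$ it also proves \fcm.
\end{proof}

\subsection{Problems and deficiencies}

\begin{lemma}[Truth lemma]\label{lem:truth}
For all $A\in\D$ and all worlds $w$, we have $w\Vdash A$ iff $A\in w$.
\end{lemma}

\begin{proof}
We use induction on $A$. Only the case $A=C\rhd D$ needs an argument. By the
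induction hypothesis, forcing and membership agree for $C$ and $D$.

\medskip\noindent\textbf{Problems.}
Let $C\rhd D\notin w$, and let $f$ be the child of $w$ with label $\{\neg D\}$
given by rule (a). Then $C$ is $T_f$-possible at $w$, so $f$ has a child
$y\ni C$. We have $wRy$ and $a_w(y)=f$. If $yS_wz$, then $f\le a_w(z)<z$, so
$T(w,z)=\{\neg D\}$. By Lemmas~\ref{lem:inv}(2) and~\ref{lem:labels}(2) we get
$\neg D\in z$. Hence $w\nVdash C\rhd D$.

\medskip\noindent\textbf{Deficiencies.}
Let $C\rhd D\in w$ and $wRy\ni C$. We claim that there is a fan $f\ge a_w(y)$
with base $w$ such that $C$ is $T_f$-possible at $w$. There is one case for each
kind of anchor.
\begin{itemize}
\item The anchor is $w$. Since $w\prec y\ni C$, we have $C\rhd\bot\notin w$. Take
the child of $w$ with label $\{\neg\bot\}$ given by rule (a).
\item The anchor is a world $x$ with $wRxRy$. By Lemma~\ref{lem:inv}(2) we have
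$w\prec_{T(w,x)}x\ni\Diamond C$. Take the child of $x$ that rule (b) gives for
$w$ and $C$, and apply Lemma~\ref{lem:key}.
\item The anchor is the parent $f$ of $y$, and $b_f=w$. Since
$w\prec_{T_f}y\ni C$, we can take $f$ itself.
\end{itemize}
By Lemma~\ref{lem:labels}(1), $D$ is also $T_f$-possible at $w$, so $f$ has a
child $z\ni D$. Now $wRz$ and $a_w(z)=f\ge a_w(y)$, that is, $yS_wz$. Hence
$w\Vdash C\rhd D$.
\end{proof}

\section{The logic \ilmo}

\begin{theorem}[Goris and Joosten]
\ilmo\ is complete.
\end{theorem}

\begin{proof}
Let $\ilmo\nvdash\varphi$. By Lemma~\ref{lem:frame} the construction yields a
model on an \ilmo-frame. By Lemma~\ref{lem:truth}, $\varphi$ fails at its root.
\end{proof}

\section{The logic \ilwstar}

For \ilwstar\ we obtain the theorem of Goris and Joosten in a stronger form.

\begin{theorem}
\ilwstar\ is complete, even with respect to finite \ilwstar-frames.
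\end{theorem}

\begin{proof}
Let $\ilwstar\nvdash\varphi$ and carry out the construction for \ilwstar. As
before, the frame satisfies \fcm\ and $\varphi$ fails at the root.

Let $z$ be a child of a child $f$ of a world $x$. If $f$ comes from rule (a),
then $xRz$, so $\delta(z)\subsetneq\delta(x)$. If $f$ comes from rule (b) for the
formula $C$, then $\Diamond C\in x$ and $\Box\neg C\in T_f\subseteq z$, so again
$\delta(z)\subsetneq\delta(x)$. Thus a branch contains at most $|\D|+1$ worlds.
As the tree is finitely branching, it is finite.

An infinite sequence $x_0Ry_0S_wx_1Ry_1S_wx_2\cdots$ would give $x_1<x_2<\cdots$
by Lemma~\ref{lem:frame}(2). So \fcw\ holds as well.
\end{proof}

\section{The logic \ilmo\ and finite frames}

Both completeness proofs are now finished. This section is independent of them,
and shows that infinite frames cannot be avoided for \ilmo.

\begin{theorem}\label{thm:nofmp}
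\ilmo\ is not complete with respect to finite \ilmo-frames.
\end{theorem}

We use the formulas
\begin{gather*}
\alpha:=\top\rhd\Diamond\top,\qquad\qquad
\beta:=\top\rhd\Diamond\top\wedge\Box r,\\
\psi:=\Diamond p\wedge(p\rhd\Diamond p\wedge\alpha\wedge\neg\beta)
\wedge(p\rhd\Diamond p\wedge\beta).
\end{gather*}
By Lemma~\ref{lem:sound}, the theorem follows from the next two lemmas.

\begin{lemma}
The formula $\neg\psi$ is valid on every finite \ilmo-frame.
\end{lemma}

\begin{proof}
Suppose that $v\Vdash\psi$ in a model on such a frame. Some $w\in R[v]$ forces
$\Diamond p\wedge\alpha\wedge\neg\beta$. Choose one for which $R[w]$ is minimal.
Applying $\psi$ and \fcm\ twice, we find $w',w''\in R[v]$ with
$w'\Vdash\Diamond p\wedge\beta$, $w''\Vdash\Diamond p\wedge\alpha\wedge\neg\beta$
and $R[w'']\subseteq R[w']\subseteq R[w]$. Hence $R[w']=R[w]$. We reach a
contradiction by showing that $w\Vdash\beta$.

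Let $wRt$. Since $w\Vdash\alpha$, there are $x,u$ with $tS_wxRu$. Since
$w'\Vdash\beta$, there are $y,u'$ with $uS_{w'}yRu'$ and $y\Vdash\Box r$. Now
\fcm\ at $w'$ gives $xRu'$, so $tS_wu'$. Using $\alpha$ again, we find $z$ with
$u'S_wz\Vdash\Diamond\top$. As $wRyRu'S_wz$, condition \fcm\ at $w$ gives
$z\Vdash\Box r$. Thus $tS_wz\Vdash\Diamond\top\wedge\Box r$.
\end{proof}

\begin{lemma}
The formula $\psi$ is satisfiable on an \ilmo-frame.
\end{lemma}

\begin{proof}
Take a world $v$ and, for each $n\in\omega$, six worlds of \emph{index} $n$,
namely $w_n$, $w'_n$ and the members of $G_n:=\{x_n,y_n,u_n,u'_n\}$. Let $R[v]$
consist of all worlds other than $v$, let $u_n$ and $u'_n$ have no successors,
and put
\begin{align*}
R[w'_n]&:=\textstyle\bigcup_{m\ge n}G_m, & R[x_n]&:=\{u_n,u'_n\},\\
R[w_n]&:=R[w'_n]\setminus\{y_n\}, & R[y_n]&:=\{u_n\}.
\end{align*}
For $s,t\in R[w]$ we define $sS_wt$ as follows.
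\begin{itemize}
\item If $w\in G_n$, it means that $s=t$.
\item If $w\in\{w_n,w'_n\}$, it means that $s$ and $t$ lie in the same $G_m$,
except that we leave out the pairs with $s\ne t=x_m$ when $wRy_m$.
\item If $w=v$, it means that $s=t$, or $sRt$, or for some $n$ we have
$s\in\{w_n,w'_n,x_n\}$ and $t$ has index greater than $n$.
\end{itemize}
This is a Veltman frame. For the transitivity of $S_v$, note that the index never
decreases along $S_v$, and that two consecutive steps are both given by $=$ or
$R$ unless they start in some $\{w_n,w'_n,x_n\}$ and raise the index.

To check \fcm, let $wRsRtS_wt'$. If $t=t'$ or $tRt'$, then $R[t']\subseteq R[s]$
by transitivity. Otherwise there are two cases.
\begin{itemize}
\item $w=v$. Then $t=x_m$ and $s\in\{w_n,w'_n\}$ for some $n\le m$, and $t'$ has
index greater than $m$. So $R[t']\subseteq\bigcup_{k>m}G_k\subseteq R[s]$.
\item $w\in\{w_n,w'_n\}$. Then $s\in\{x_m,y_m\}$ and $t'\in G_m$ for some $m$,
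and $t'\ne x_m$ if $s=y_m$. Again $R[t']\subseteq R[s]$.
\end{itemize}

Let $p$ hold exactly at the $x_n$, and $r$ exactly at the $u_n$. Then
$y_m\Vdash\Diamond\top\wedge\Box r$, so $w'_n\Vdash\Diamond p\wedge\beta$. Next,
$w_n\Vdash\Diamond p\wedge\alpha$, with $x_n$ as witness in $G_n$ and $y_m$ as
witness in $G_m$ for $m>n$. But $w_n\nVdash\beta$, since $S_{w_n}$ leads from
$x_n$ only to $x_n$, $u_n$ and $u'_n$. Finally, $x_nS_vw_{n+1}$ and
$x_nS_vw'_{n+1}$. Hence $v\Vdash\psi$.
\end{proof}

\end{document}
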